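\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\D{\mathcal{D}}
\def\O{\mathcal{O}}
\def\G{\mathcal{G}}
\def\N{\mathcal{N}}
\def\M{\mathcal{M}}
\def\Pic{\operatorname{Pic}}
\def\ord{\operatorname{ord}}
\def\res{\operatorname{res}}

\title{Enumeration of Finite-Gap Difference Operators\\ with Elliptic Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ordinary difference operators of any order $\ell\ge2$ with elliptic coefficients. Such an operator is solvable by Bethe ansatz if and only if it is finite-gap. For any irrational step, a generic symbol and a generic period lattice we classify all these operators. Their spectral curves are smooth, and the number of curves of genus $g$ and degree $N$ is the coefficient of $\zeta^gx^N$ in $\prod_{n\ge1}\big(1+\zeta x^n(1-x^n)^{-2}\big)^\ell$. This determines the elliptic loci of the Toda and Volterra lattices. We also count the finite-gap operators with $BC_1$ symmetry: every set of eight integer couplings gives an infinite series of them, enumerated by $\prod_{n\ge1}(1-x^n)^{-12}$.

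\medskip
\noindent\emph{Key words:} finite-gap difference operator; Bethe ansatz; elliptic soliton; spectral curve; Mumford curve.
\end{abstract}

\section{Introduction}

Let $E=\C/(\Z+\tau\Z)$ be an elliptic curve and let $T$ be the shift $(Tf)(z)=f(z+h)$. This paper is about difference operators
\begin{equation}\label{L}
L=T^r+a_{r-1}(z)T^{r-1}+\dots+a_{-s}(z)T^{-s},\qquad r,s\ge1,\quad a_{-s}\ne0,
\end{equation}
whose coefficients are elliptic functions. The basic example is the difference Lam\'e operator, which in a suitable gauge reads
\[
L=T+\frac{\sigma(z+mh)\,\sigma(z-(m+1)h)}{\sigma(z)\,\sigma(z-h)}\,T^{-1}.
\]
For integer $m$ it is finite-gap and its eigenfunctions are given by Bethe ansatz, as shown by Krichever--Zabrodin \cite{KZ} and Felder--Varchenko \cite{FV}. Chalykh \cite{C} extended the Bethe ansatz to the Ruijsenaars operator of type $BC_1$ \cite{vD} with eight integer couplings. These examples are the difference counterparts of the Lam\'e and Treibich--Verdier potentials.

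One would like to know all operators with this property. For Schr\"odinger operators this is the problem of describing the locus of Airault, McKean and Moser \cite{AMM}. There is an analytic criterion due to Gesztesy--Weikard \cite{GW} and a geometric theory due to Treibich--Verdier \cite{TV}. The enumeration is the subject of a conjecture of Treibich \cite{T2}; see \cite{CWW} for recent progress. In the difference case the locus equations were written down by Krichever--Wiegmann--Zabrodin \cite{KWZ}, see also \cite{Z}. They asked for an extension of the theory of \cite{TV}, and the three-term case was taken up by Treibich \cite{T1}. To our knowledge, the number of components of these loci has not been determined, even for $r=s=1$.

We solve this problem for operators of every order $\ell=r+s$. A finite-gap operator \eqref{L} has a \emph{degree} $N$, which is the number of Bethe roots, a \emph{genus} $g$, and a \emph{symbol} $P(y)=y^r+\dots+c_{-s}y^{-s}$, which expresses large eigenvalues through the Bloch multiplier. When $r=s=1$ the symbol can always be normalized to $y+y^{-1}$. Our main result, Theorem~\ref{main}, says that for irrational $h$ and generic $P$ and $\tau$ the finite-gap operators of degree $N$ and genus $g$ form exactly $M_\ell(g,N)$ families, where
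\begin{equation}\label{mac}
\sum_{g,N\ge0}M_\ell(g,N)\,\zeta^gx^N=\prod_{n\ge1}\left(1+\frac{\zeta x^n}{(1-x^n)^2}\right)^{\ell}.
\end{equation}
Each family is parametrized by the Jacobian of a smooth curve. For three-term operators we also show that $M_2(g,N)$ bounds the number of smooth spectral curves on every lattice. Finally, Theorem~\ref{bc} counts the three-term operators which are symmetric under $z\mapsto-z$. Each operator of \cite{C} turns out to begin an infinite series. Commuting operators of higher rank are not considered here.

The proof replaces $E$ by the Tate curve. Its main step shows that every spectral curve, smooth or not a priori, then reduces to a rational curve with nodes $y\sim q^ny$, where $q=e^{2\pi ih}$ and $P(q^ny)=P(y)$. After that the curves are counted by Schottky uniformization.

The shape of the answer has precedents. The product \eqref{mac} with $\ell=1$ is due to MacMahon \cite{Mac}, and it occurs in the Gromov--Witten counts of hyperelliptic curves on abelian surfaces \cite{R,BOPY}. Our count labels the curves by partitions, with a factor $m$ for each part repeated $m$ times. The same pattern appears in the physical count of vacua of $\N=1^*$ gauge theories \cite{DW}, which Hollowood \cite{H} related to equilibria of the Ruijsenaars system.

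\section{Elliptic difference operators}

\subsection{Preliminaries}

Put $p=e^{2\pi i\tau}$ and $q=e^{2\pi ih}$. We always assume that $h$ has infinite order in $E$, so an elliptic function with a period $nh\ne0$ is constant. We identify $E$ with $\C^*/p^\Z$ and use the function
\[
\theta(X)=\sum_{j\in\Z}(-X)^jp^{j(j-1)/2},\qquad \theta(pX)=-X^{-1}\theta(X),
\]
whose zeros are simple and lie at $p^\Z$. Let $\N_z\cong\O([0]-[z])$ be the line bundle on $E$ whose sections are the functions with $f(pX)=e^{-2\pi iz}f(X)$. A \emph{Bloch function} is a nonzero meromorphic function
\begin{equation}\label{bloch}
\psi(z)=Y^{z/h}f(z),\qquad f(z+1)=f(z),\quad f(z+\tau)=X^{-1}f(z).
\end{equation}
It determines the pair $(X,Y)$ up to $(X,Y)\mapsto(pX,qY)$.

Let $F=\C(E)$ and $\D=F[T,T^{-1}]$. This ring is a principal ideal domain. For $B\in\D$ let $\deg_+B$ and $-\deg_-B$ be the largest and the smallest exponent of $T$ in $B$, and put $\D_{a,b}=\{\deg_+\le a,\ \deg_-\le b\}$. We regard $\D$ as an $F[\lambda]$-module, where $F$ acts on the left and $\lambda$ is right multiplication by $L$. Division with remainder shows that this module is free of rank $\ell$, with basis $T^{-s},\dots,T^{r-1}$.

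Let $A$ be the centralizer of $L$ in $\D$ and $A_{a,b}=A\cap\D_{a,b}$. The extreme terms of the equation $[L,B]=0$ show that the top coefficient of $B\in A$ is constant, and that its bottom coefficient is determined by $\deg_-B$ up to a constant factor. Therefore
\begin{equation}\label{defect}
a+b+1-\dim_\C A_{a,b}\quad\text{is a nondecreasing function of } a,b\ge0 .
\end{equation}
In particular, the rank of $A$ over $\C[L]$ is at most $\ell$.

\begin{definition}
The operator $L$ is \emph{finite-gap} if it lies in a commutative subalgebra of $\D$ which has rank $\ell$ over $\C[L]$.
\end{definition}

These are the commutative rings with one-dimensional generic joint eigenspaces studied in \cite{K,M2}. If $L$ is finite-gap, any element of $A$ is brought into the subalgebra by a nonzero factor from $\C[L]$, so $A$ itself is commutative.

\subsection{Spectral data}

Let $C$ be an integral projective curve, possibly singular, with two distinct smooth points $P_\pm$. Put $C^\circ=C\setminus\{P_\pm\}$. A morphism $\pi\colon C\to E$ defines a covering $\widehat C=C\times_E\C^*$ of $C$. It carries a function $X$ and a deck transformation $\phi$ with $X\circ\phi=pX$.

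\begin{definition}
A \emph{spectral datum} is a collection $(C,P_\pm,\lambda,\pi,Y)$ such that
\begin{enumerate}\itemsep0pt
\item[(i)] $\lambda$ is a regular function on $C^\circ$ with poles of orders $r$ and $s$ at $P_+$ and $P_-$;
\item[(ii)] $\pi(P_+)=0$;
\item[(iii)] $Y$ is a meromorphic function on $\widehat C$ with $Y\circ\phi=qY$, invertible over $C^\circ$, with simple poles over $P_+$ and simple zeros over $P_-$;
\item[(iv)] $\lambda\sim Y^r$ at the lift $\widehat P_+$ of $P_+$ where $X=1$.
\end{enumerate}
Its \emph{degree} is $N=\deg\pi\ge0$, and its \emph{genus} $g$ is the arithmetic genus of $C$.
\end{definition}

By (iii) we have $\pi^*\N_h\cong\O(P_+-P_-)$. Pushing this forward to $E$ gives $\pi(P_-)=Nh$, so $P_-$ has a lift $\widehat P_-$ with $X=q^N$. The constant terms of $\lambda$, expanded in $Y$ at $\widehat P_+$ and at $\widehat P_-$, agree by the residue theorem for $\lambda\,dY/Y$. Hence there is a unique Laurent polynomial $P(y)=y^r+\dots+c_{-s}y^{-s}$ such that
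\[
\lambda-P(Y)\quad\text{vanishes at }\widehat P_+\text{ and }\widehat P_- .
\]
We call $P$ the \emph{symbol}. A spectral datum has no nontrivial automorphisms, because $Y^{-1}$ is a local parameter at $\widehat P_+$. If $N=0$, then $C=\PP^1$ and $\lambda=P(Y)$.

The following is the Krichever--Mumford correspondence \cite{K,M2}, adapted to elliptic coefficients. We include a proof, since we have to allow singular curves and all points of the Jacobian.

\begin{proposition}\label{corr}
Every finite-gap operator \eqref{L} determines a spectral datum with $C^\circ=\operatorname{Spec}A$. The operators having a given datum with smooth $C$ are in bijection with the line bundles $\G_0\in\Pic^g(C)$.
\end{proposition}

\begin{proof}
\emph{The curve.} The characteristic polynomial of $B\in A$ on the $F[\lambda]$-module $\D$ is shift invariant, so $A$ is integral over $\C[\lambda]$. As $A$ has rank $\ell$, the function \eqref{defect} is bounded, hence constant for large $a,b$. It follows that $\deg_+$ and $\deg_-$ are the orders of pole at two distinct places $P_\pm$ of the fraction field of $A$. The function $\lambda$ has degree $r+s$, so it has no other poles. We put $C=\operatorname{Spec}A\cup\{P_\pm\}$.

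\emph{The covering.} The $F\otimes A$-module $\D$ is finitely generated and torsion-free of rank one. Using $\deg_\pm$ we extend it to a sheaf $\G$ on the curve $C_F$ with $H^0(\G(aP_++bP_-))=\D_{a,b}$. The compactified Jacobian of $C$ is projective \cite{AK}, so $\G$ gives a morphism $z\mapsto\G_z$ from $E$ to it. Left multiplication by $T$ shows that
\begin{equation}\label{flow}
\G_{z+h}\cong\G_z(P_+-P_-).
\end{equation}
Let $G\subset\Pic^0(C)$ be the Zariski closure of the group generated by $\O(P_+-P_-)$. The image of $E$ is $G$-stable, so it contains a closed orbit. The preimage of this orbit in $E$ is closed and invariant under the shift by $h$. Thus the image of $E$ is a single orbit.

In particular, the sheaf of rings $\mathcal{E}nd(\G_z)$ does not depend on $z$. Its sections over $C^\circ$ act on $\D$ as endomorphisms of a left $\D$-module commuting with $\lambda$, so they belong to $A$. Hence $\mathcal{E}nd(\G_z)=\O_C$, and $\G_z$ has trivial stabilizer in $\Pic^0(C)$. We conclude that $\G_z=\G_0\otimes\iota(z)$ for a homomorphism $\iota\colon E\to\Pic^0(C)$. The corresponding line bundle on $E\times C$, trivialized along $E\times P_+$, defines a morphism $\pi\colon C\to E$ with $\pi(P_+)=0$ and $\iota(z)=\pi^*\N_z$. By \eqref{flow} there is a function $Y$ as in (iii). We normalize it so that every $B=T^n+\cdots$ in $A$ behaves as $Y^n$ at $\widehat P_+$.

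\emph{The eigenfunction.} Sections of $\G$ can now be written as meromorphic $\G_0$-valued functions $f(z,\xi)$ on $\C\times\widehat C$ with
\[
f(z+1,\xi)=f(z,\xi),\quad f(z+\tau,\xi)=X^{-1}f(z,\xi),\quad f(z,\phi\xi)=e^{-2\pi iz}f(z,\xi).
\]
We choose this identification so that $1\in\D$ corresponds to a section with $f(z,\widehat P_+)=1$. The operator $T$ acts by $f\mapsto\alpha(z)Yf(z+h,\xi)$ for some $\alpha\in F$. The normalization of $Y$ gives $\alpha(z)\cdots\alpha(z+(n-1)h)=1$ for all large $n$, so $\alpha=1$. Therefore
\begin{equation}\label{psi}
L\psi=\lambda(\xi)\psi,\qquad \psi(z,\xi)=Y(\xi)^{z/h}f(z,\xi).
\end{equation}
Since $f$ spans $H^0(\G)$, the datum and $\G_0$ determine $L$.

\emph{The converse.} Take a datum with smooth $C$ and any $\G_0\in\Pic^g(C)$. Put $\G_z=\G_0\otimes\pi^*\N_z$ and let $T$ act by the formula above with $\alpha=1$. The $F$-spaces $H_{a,b}=H^0(\G(aP_++bP_-))$ satisfy $TH_{a,b}=H_{a+1,b-1}$. For large $a+b$ they have dimension $a+b+1$, and then $H_{a+1,b}=H_{a,b}+TH_{a,b}$. So their union is a finitely generated $\D$-module. It is torsion-free, because $T$ raises the order of pole at $P_+$. Hence it is free, and it has rank one by the dimension formula.

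The same formula shows that the orders of pole of a generator at $P_+$ and $P_-$ add up to zero. So there is a generator $f\in H_{0,0}$ with $f(z,\widehat P_+)=1$. The relations $Bf=bf$, $b\in\O(C^\circ)$, embed $\O(C^\circ)$ into $\D$, and $\lambda$ goes to a finite-gap operator \eqref{L}. The ring $\O(C^\circ)$ is integrally closed, so it is the whole centralizer. Thus the two constructions are mutually inverse.
\end{proof}

Suppose that $C$ is smooth. The pullback of the theta divisor under $z\mapsto\G_z(-P_+)$ is a divisor $x_1+\dots+x_N$ on $E$. Put $\Delta(z)=\prod_i\theta(e^{2\pi i(z-x_i)})$. As usual, $\Delta(z)f(z,\xi)$ is entire in $z$, and its divisor is the pullback of the theta divisor under $z\mapsto\G_z(-\xi)$. In particular, $f(z,\widehat P_-)$ is a constant multiple of $\Delta(z+h)/\Delta(z)$. Expanding \eqref{psi} at $\widehat P_-$ we get
\begin{equation}\label{last}
a_{-s}(z)=c_{-s}\,\frac{\Delta(z+h)\,\Delta(z-sh)}{\Delta(z)\,\Delta(z-(s-1)h)} .
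\end{equation}
So $\Delta$ and $N$ can be read off from the last coefficient of $L$.

\subsection{Bethe ansatz}

We say that $L$ is \emph{solvable by Bethe ansatz} if there are fixed $x_1,\dots,x_n$ such that, for infinitely many $\lambda$, the equation $L\psi=\lambda\psi$ has a solution
\[
\psi(z)=e^{kz}\prod_{i=1}^n\frac{\sigma(z+t_i)}{\sigma(z-x_i)} .
\]
Equivalently, it has Bloch solutions whose poles are bounded by a fixed divisor.

\begin{proposition}\label{bethe}
The operator $L$ is solvable by Bethe ansatz if and only if it is finite-gap.
\end{proposition}

\begin{proof}
One implication is \eqref{psi}. For the other, note that the classes of pairs $(X,Y)$ form an algebraic surface $S$, which parametrizes line bundles of degree zero on $E$ together with a lift of the shift. The existence of a solution \eqref{bloch} with bounded poles is a closed algebraic condition on $S\times\C$.

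Each such solution gives a one-dimensional quotient of the $\ell$-dimensional module $\D/\D(L-\lambda)$. Different points of $S$ give non-isomorphic quotients, so at most $\ell$ points occur for each $\lambda$. Hence solutions exist along an irreducible curve whose function field $\mathcal K$ has degree at most $\ell$ over $\C(\lambda)$. The solution at its generic point gives a nonzero homomorphism from $\M=\D\otimes_{F[\lambda]}F(\lambda)$ to a difference module of dimension one over $F(\lambda)\otimes_{\C(\lambda)}\mathcal K$.

The difference module $\M$ is simple, because a nonzero submodule meets $\D$ in a left ideal of finite codimension over $F$. Comparing dimensions, we see that the homomorphism is bijective and that $\mathcal K$ has degree $\ell$. So $\mathcal K$ acts on $\M$. For $b\in\mathcal K$, the polynomials $\varphi\in F[\lambda]$ with $\varphi b\,\D\subset\D$ form a nonzero shift invariant ideal, whose monic generator must lie in $\C[\lambda]$. Thus the elements of $\mathcal K$ preserving $\D$ form a commutative ring of rank $\ell$ over $\C[\lambda]$. They act on $\D$ as right multiplications by operators.
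\end{proof}

\section{Enumeration}

Fix $h\notin\Q$ and a symbol $P$. A \emph{resonance} is a pair $(n,y)$ with $n\ge1$, $y\in\C^*$ and
\begin{equation}\label{reson}
P(q^ny)=P(y).
\end{equation}
We call $P$ \emph{admissible} if
\begin{enumerate}\itemsep0pt
\item[(a)] for every $n\ge1$ the $\ell$ roots of \eqref{reson} in $\C^*$ are simple;
\item[(b)] $P$ does not take the same value at three distinct points of one orbit $q^\Z y$.
\end{enumerate}

\begin{theorem}\label{main}
Let $h\notin\Q$ and let $P$ be admissible. Then for all $\tau$ outside a countable set the following holds. Every finite-gap operator \eqref{L} with symbol $P$ has a smooth spectral curve. The operators of genus $g$ and degree $N$ fall into exactly $M_\ell(g,N)$ disjoint families, and each family is parametrized bijectively by the Jacobian of its spectral curve.
\end{theorem}

By Proposition~\ref{corr} it suffices to show that all spectral data with symbol $P$ are smooth, and to count them. This occupies the rest of the section.

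\begin{remark}
For $r=s=1$ every symbol is admissible. In general the non-admissible symbols lie on countably many hypersurfaces. For (a) this is clear. For (b), the equations $P(y)=P(q^ny)=P(q^my)$ with $0<n<m$ are two independent linear conditions on $P$ for each $y$, as one sees from the coefficients of $y^{\pm1}$.
\end{remark}

\begin{remark}
The number $M_\ell(1,N)$ is $\ell$ times the sum of the divisors of $N$. For $\ell=2$ the series \eqref{mac} begins
\[
1+2\zeta x+(6\zeta+\zeta^2)x^2+(8\zeta+8\zeta^2)x^3+(14\zeta+23\zeta^2+2\zeta^3)x^4+\cdots .
\]
The term $\zeta^2x^2$ is the curve of the difference Lam\'e operator with $m=1$.
\end{remark}

\subsection{Passing to the Tate curve}\label{tate}

Let $K$ be the completed algebraic closure of $\C((p))$. Its absolute value is trivial on $\C$, and $|p|<1$. Spectral data and their symbols are defined over $K$ in the same way, with the Tate curve $K^*/p^\Z$ in place of $E$. We refer to \cite{FvP} for rigid analytic geometry.

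Let $F_0$ be the countable field of meromorphic functions on the complex disc $|p|<1$ generated over $\Q$ by $p$, $q$, the coefficients of $P$, and all the values $\theta^{(k)}(q^j)$. Suppose that $p_0=e^{2\pi i\tau}$ is neither a zero nor a pole of any nonzero element of $F_0$. This excludes countably many $\tau$, and it implies that $h$ has infinite order in $E$. Evaluation at $p_0$ embeds $F_0$ into $\C$, while Laurent expansion embeds it into $K$. Both fields are algebraically closed of the same uncountable cardinality, so there is an isomorphism $\C\cong K$ over $F_0$.

The functions $(X\partial_X)^k\log\theta$, $k=2,3$, present both elliptic curves as the same plane cubic over $F_0$. Their expansions at the points $X=q^j$, and those of $\theta$, have coefficients in $F_0$. For $N\ge1$, to give $Y$ is the same as to give the rational function $Y\theta(qX)/\theta(X)$ on $C$, with divisor $P_--P_++\pi^*([-h]-[0])$. So a spectral datum is an algebraic object, and its symbol is computed by means of the above expansions. The isomorphism $\C\cong K$ therefore gives a bijection between spectral data with symbol $P$ over the two fields. It preserves degree, genus and smoothness.

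Until the end of this section we work over $K$. We assume that $N\ge1$ and, after adding a constant to $\lambda$, that $P$ has no constant term.

\subsection{The main sheet}

By a \emph{disc} we mean a set $U(a)=\{|Y-a|<|a|\}$ with $a\in K^*$. Its \emph{collar} is a sufficiently thin annulus $(1-\epsilon)|a|<|Y-a|<|a|$. We write $o(1)$ for quantities of absolute value less than one.

Let $\|f\|_\rho$ be the Gauss norm of an analytic function $f$ on the circle $|Y|=\rho$. For $|a|=\rho$ and $|c|=\|f\|_\rho$, the function $f(ay)/c$ has a reduction $\bar f\in\C(y)$. Recall that $\log\|f\|_\rho$ is a piecewise linear function of $\log\rho$, with left slope $\ord_0\bar f$ and right slope $-\ord_\infty\bar f$. On the collar of $U(a)$ one has
\begin{equation}\label{collar}
|f(Y)|=\|f\|_\rho\,\big(|Y-a|/\rho\big)^{\ord_1\bar f}.
\end{equation}
If $f$ is analytic in the whole disc, the exponent in \eqref{collar} is its number of zeros there.

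The function $X$ makes $\widehat C$ an $N$-sheeted covering of $K^*$. Let $\Phi(X,Y)$ be the characteristic polynomial of the function $Y$ on this covering, multiplied by $\theta(X)$. There is just one simple pole of $Y$ over each point of $p^\Z$, so the coefficient of $Y^k$ in $\Phi$ is holomorphic on $K^*$. It acquires the factor $-q^{N-k}X^{-1}$ under $X\mapsto pX$. Hence it equals $I_k\theta(q^{k-N}X)$, with $I_N=1$ and $I_0\ne0$. Setting $I(Y)=\sum I_kY^k$, we obtain
\begin{equation}\label{Phi}
\Phi(X,Y)=\sum_{j\in\Z}\big(-q^{-N}X\big)^jp^{j(j-1)/2}I(q^jY).
\end{equation}
This is the familiar form of a Ruijsenaars spectral curve, cf.~\cite{Z}. The part of $\widehat C$ lying over $C^\circ$ is finite over $(K^*)^2$, and its image, counted with multiplicity, is the curve $\Phi=0$.

Call a disc \emph{regular} if it contains no root of $I$. As $q$ is not a root of unity, the discs $q^jU$ are distinct, and almost all of them are regular. If $Y\in U$ and $q^jU$ is regular, the $j$th term of \eqref{Phi} is strictly larger than all others for $|p|^{1-j}<|X|<|p|^{-j}$. For a regular disc $U$, let $n=n(U)\ge0$ be the least integer for which $q^{n+1}U$ is regular, and put
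\[
V_U=\{\xi\in\widehat C:\ Y\in U,\ 1\le|X|\le|p|^{-n}\}.
\]
By Weierstrass preparation, $Y\colon V_U\to U$ is finite and flat of degree $n+1$. Applying powers of $\phi$, we see that every point of $C^\circ$ has exactly one lift in the disjoint union of the $V_U$.

Let $\Omega$ be the union of $0$, $\infty$ and the regular discs with $n(U)=0$. It is the complement of finitely many discs in $\PP^1$. On $\Omega$, and on the collars of the deleted discs, the terms $j=0,1$ of \eqref{Phi} produce a simple root
\begin{equation}\label{X}
X(Y)=q^N\frac{I(Y)}{I(qY)}\,(1+o(1)),\qquad X(\infty)=1,\quad X(0)=q^N .
\end{equation}
It embeds $\Omega$ and the collars into $\widehat C$, sending $\infty$ and $0$ to $\widehat P_+$ and $\widehat P_-$. We call this the \emph{main sheet} and write $\lambda(Y)$ for the restriction of $\lambda$ to it. Over the collar of $U$ the covering $V_U$ splits into $n+1$ translates of the main sheet, on which
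\begin{equation}\label{sheets}
X=p^{-j}X(q^jY),\qquad \lambda=\lambda(q^jY)\qquad(j=0,\dots,n).
\end{equation}

\begin{lemma}\label{local}
Let $U=U(a)$ be a regular disc with $n(U)\ge1$, and let $\bar\lambda(y)$ be the reduction of $\lambda(ay)/c$, where $|c|=\|\lambda\|_{|a|}$.
\begin{enumerate}\itemsep0pt
\item[{\rm(1)}] $\bar\lambda$ is a Laurent polynomial.
\item[{\rm(2)}] $V_U$ is a disjoint union of open and closed pieces, such that the sheets $j$ and $j'$ belong to the same piece exactly when $\bar\lambda(q^j)=\bar\lambda(q^{j'})$.
\item[{\rm(3)}] $\bar\lambda$ is not a nonconstant monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
The characteristic polynomial of $\lambda/c$ on $V_U$ has coefficients analytic in $U$. By \eqref{collar} and \eqref{sheets}, their absolute values have limits at most one at the boundary of $U$. By the maximum principle they are bounded by one, so $|\lambda/c|\le1$ on $V_U$. Now \eqref{collar} shows that $\bar\lambda$ is regular at $1,q,\dots,q^n$. The same argument applies to every regular disc on the circle $|Y|=|a|$, and this accounts for all points of $\C^*$. This proves (1).

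A function bounded by one on a disc is constant up to $o(1)$. So at every point of $U$ the characteristic polynomial reduces to the polynomial with roots $\bar\lambda(q^j)$. The pieces in (2) are the sets $\{|\lambda/c-\bar\lambda(q^j)|<1\}$.

If $\bar\lambda$ were a nonconstant monomial, the piece containing the sheet $j=0$ would be a copy of $U$. The function $X$ is invertible, so $|X|$ would be constant on it. But $I(qY)$ has a root in $U$ and $I(Y)$ has none. By \eqref{X}, $|X|$ is then not constant on the collar. This proves (3).
\end{proof}

\subsection{Reduction of the spectral curve}

\begin{lemma}\label{level}
All roots of $I$ have absolute value one, and $\|\lambda-P\|_1<1$.
\end{lemma}

\begin{proof}
Put $R=\lambda(Y)-P(Y)$. We have $\|P\|_\rho=\max(\rho^r,\rho^{-s})\ge1$, and for $\rho\ne1$ the reduction of $P$ is a nonconstant monomial. If $I$ has a root on the circle $|Y|=\rho$, this circle contains a disc as in Lemma~\ref{local}. Part (3) of that lemma gives the implication
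\begin{equation}\label{impl}
I\text{ has a root with }|Y|=\rho\ \text{ and }\ \|R\|_\rho<\|P\|_\rho\quad\Longrightarrow\quad\rho=1 .
\end{equation}
So it is enough to prove that $\|R\|_\rho<1$ for all $\rho$.

The function $R$ is analytic on $\Omega$ and vanishes at $0$ and $\infty$. Suppose that $R\ne0$, and let $\rho$ be the largest radius at which $\|R\|_\rho$ is maximal. At this radius $\ord_0\bar R\ge0$ and $\ord_\infty\bar R>0$, so $\bar R$ has a pole in $\C^*$. Hence the circle $|Y|=\rho$ is not contained in $\Omega$, and it contains a root of $I$. If $\|R\|_\rho\ge\|P\|_\rho$, then $\bar R$ is a difference of two Laurent polynomials by Lemma~\ref{local}(1), which is impossible. So \eqref{impl} applies. It gives $\rho=1$, and the maximum of the norms of $R$ is less than $\|P\|_1=1$.
\end{proof}

For a finite set $J$ of resonances, let $C_J$ be the nodal curve obtained from $\PP^1$ by identifying $y$ with $q^ny$ for each $(n,y)\in J$. All these points are distinct by (b).

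\begin{proposition}\label{red}
The curve $C$ is smooth. The stable reduction of $(C,P_+,P_-)$ is $(C_J,\infty,0)$ for some $J$, and $Y$ reduces to the coordinate $y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{level}, the deleted discs lie on the unit circle, where $\lambda$ reduces to $P$. By (b), the pieces in Lemma~\ref{local} have degree one or two over $U$. A piece of degree one is a disc.

Consider a piece of degree two, with sheets $j<j'$. It corresponds to a resonance of order $j'-j$. The function $\mu=2\lambda-\operatorname{tr}\lambda$ on this piece satisfies $\mu^2=D(Y)$, where $D$ is analytic in $U$ and equals $(\lambda(q^jY)-\lambda(q^{j'}Y))^2$ on the collar. By (a) and \eqref{collar}, $D$ has exactly two zeros $\alpha,\beta$ in $U$, counted with multiplicity.

If $\mu$ vanishes somewhere as a section of the line bundle of traceless functions, then $\alpha=\beta$, and $\mu/(Y-\alpha)$ is a regular function whose square is a unit. Every unit on $U$ is a square, so the piece consists of two disjoint discs. Otherwise the piece is isomorphic to the curve $\mu^2=(Y-\alpha)(Y-\beta)$ over $U$. For $\alpha\ne\beta$ this is an open annulus. For $\alpha=\beta$ it is a pair of discs meeting at a point. The last case cannot occur: $|X|$ would be constant on each disc, with the different values $|p|^{-j}$ and $|p|^{-j'}$.

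Thus $C$ is obtained from $\Omega$ by attaching open discs and open annuli, and each annulus joins the residue classes $y$ and $q^ny$ of a resonance.
\end{proof}

\subsection{Schottky uniformization}

Fix $J=\{(n_j,y_j):j=1,\dots,g\}$. For $a_j=q^{n_j}y_j+o(1)$, $b_j=y_j+o(1)$ and $0<|\varepsilon_j|<1$, define M\"obius transformations $\gamma_j$ by
\[
\frac{\gamma_ju-a_j}{\gamma_ju-b_j}=\varepsilon_j\,\frac{u-a_j}{u-b_j}.
\]
They generate a Schottky group $\Gamma$. The quotient $C_\Gamma$ of its domain of discontinuity is a smooth curve with reduction $C_J$, and every smooth curve with this reduction arises in this way \cite{M1}. Put
\[
W_j(u)=\prod_{\gamma\in\Gamma/\langle\gamma_j\rangle}\frac{u-\gamma a_j}{u-\gamma b_j},\qquad
Y_\Gamma(u)=u\prod_{\gamma\ne1}\frac{u-\gamma0}{u-\gamma\infty}.
\]
We use the following facts from \cite{MD,GvP}. One has $W_i\circ\gamma_j=Q_{ij}W_i$ with constant $Q_{ij}$, and $Y_\Gamma\circ\gamma_j=W_j(0)Y_\Gamma$. The forms $dW_j/W_j$ are a basis of holomorphic differentials on $C_\Gamma$. Every invertible function on the domain of discontinuity with constant multipliers is a constant times a monomial in the $W_j$.

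In the products above, the factor given by a reduced word of length $k$ is $1+O(\varepsilon^k)$. The same holds in the usual expression of $Q_{ij}$ as a product of cross-ratios. Hence the Taylor coefficients of $W_j$ and $Y_\Gamma/u$ at $0$ and $\infty$ belong to the ring
\[
\mathcal R=\C[[a_j-q^{n_j}y_j,\ b_j-y_j,\ \varepsilon_j]],
\]
and at $\varepsilon=0$ these functions become $(u-a_j)/(u-b_j)$ and $1$. Moreover, $Q_{jj}/\varepsilon_j$ and $Q_{ij}$ ($i\ne j$) are units of $\mathcal R$.

\begin{proof}[Proof of Theorem~\ref{main}]
Take a spectral datum with symbol $P$. By Proposition~\ref{red} we have $C=C_\Gamma$ for some $J$. Lift the main sheet to the domain of discontinuity, and choose the coordinate $u$ so that $\widehat P_+$ and $\widehat P_-$ are $\infty$ and $0$, with $Y\sim u$ at $\infty$. Then $u$ reduces to $y$, and the datum determines $J$, $a_j$, $b_j$, $\varepsilon_j$ uniquely.

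By \eqref{sheets}, crossing the $j$th annulus from the class $q^{n_j}y_j$ leads to the translate of the main sheet by $\phi^{n_j}$. So $X\circ\gamma_j=p^{n_j}X$ and $Y\circ\gamma_j=q^{n_j}Y$. The ratio $Y/Y_\Gamma$ is a monomial in the $W_j$ with trivial reduction, so $Y=Y_\Gamma$. Similarly $X=\prod W_j^{m_j}$, and $m_j\ge1$ because $|\varepsilon_j|^{m_j}=|p|^{n_j}$. The conditions on the multipliers, and the residue theorem for $\lambda\,dW_j/W_j$, give the equations
\begin{gather}
W_j(0)=q^{n_j},\qquad (\res_0+\res_\infty)\,P(Y_\Gamma)\,\frac{dW_j}{W_j}=0,\label{ab}\\
\prod_{i=1}^gQ_{ij}^{m_i}=p^{n_j}\qquad(j=1,\dots,g).\label{eps}
\end{gather}

Conversely, take any $J$, any $m_j\ge1$ and any solution of \eqref{ab}--\eqref{eps}. Then $X=\prod W_j^{m_j}$ defines $\pi$, and $Y=Y_\Gamma$ satisfies (iii). The residue conditions say that there is a function $\lambda$ with the same principal parts at $P_\pm$ as $P(Y)$; we fix its additive constant at $u=\infty$. If $N=\deg\pi$, then $X(0)=q^{\sum m_jn_j}$ lies in $q^Np^\Z$. Hence
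\[
N=\sum_jm_jn_j,
\]
the point $u=0$ is $\widehat P_-$, and we have a spectral datum with symbol $P$.

It remains to count solutions. At $\varepsilon=0$ the equations \eqref{ab} read $a_j=q^{n_j}b_j$, $P(a_j)=P(b_j)$. By (a) and the implicit function theorem, they determine $a_j$ and $b_j$ as elements of $\C[[\varepsilon]]$. Then \eqref{eps} becomes $\varepsilon_j^{m_j}U_j(\varepsilon)=p^{n_j}$, with units $U_j\in\C[[\varepsilon]]$. The series $\varepsilon_jU_j^{1/m_j}$ are coordinates on the open unit polydisc. So there are exactly $m_1\cdots m_g$ solutions, namely
\begin{equation}\label{lead}
\varepsilon_j=\zeta_j\,U_j(0)^{-1/m_j}\,p^{n_j/m_j}\,(1+o(1)),\qquad \zeta_j^{m_j}=1 .
\end{equation}
Each resonance $(n,y)$ thus contributes the factor $1+\zeta\sum_{m\ge1}mx^{mn}$ to the generating function. There are $\ell$ resonances for each $n$, and \eqref{mac} follows.
\end{proof}

\section{Three-term operators}

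Now let $r=s=1$, so that
\begin{equation}\label{three}
L=T+v(z)+w(z)T^{-1}.
\end{equation}
This is the Lax operator of the Toda lattice. Adding a constant and rescaling $(v,w)\mapsto(cv,c^2w)$, we may assume that $P=y+y^{-1}$, and we do so from now on. The resonances are $(n,\eta q^{-n/2})$ with $\eta=\pm1$. The curve $C$ is hyperelliptic, and its involution $\nu$ exchanges $P_\pm$. A smooth datum is determined by the $2g+2$ branch points of $\lambda$, since $\pi^*\N_h\cong\O(P_+-P_-)$ determines $\pi$.

We have $\pi\circ\nu=Nh-\pi$, so $\nu$ lifts to an involution of $\widehat C$ exchanging $\widehat P_\pm$. The function $Y\cdot(Y\circ\nu)$ descends to $C$, has no poles, and equals one at $P_+$. Thus
\begin{equation}\label{inv}
X\circ\nu=q^N/X,\qquad Y\circ\nu=1/Y .
\end{equation}

\subsection{Arbitrary lattices}

The next proof uses a rigidity argument of the kind known for hyperelliptic curves on abelian varieties \cite{P}. For finiteness results in the theory of elliptic solitons, cf.~\cite{TV,T1}.

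\begin{proposition}
For every $\tau$ and every $h$ of infinite order in $E$, the finite-gap operators \eqref{three} have at most $M_2(g,N)$ smooth spectral data of genus $g$ and degree $N$.
\end{proposition}

\begin{proof}
Put $x=\log X$ and $y=\log Y$. On each basic cycle of a given curve, $dx$ and $dy$ have periods $2\pi i(k+n\tau)$ and $2\pi i(l+nh)$, with integers $k,l,n$. Fix these integers, and let the branch points and $\tau$ vary. Define $dx$ and $dy$ by their $a$-periods and residues. The $b$-periods then give $2g$ holomorphic equations, and the normalization of the symbol gives two more. So we have $2g+2$ equations on the $2g+2$ branch points, whose solutions are spectral data of degree $N$. Isolated solutions persist when $\tau$ is moved to a nearby value where Theorem~\ref{main} holds. It is therefore enough to show that every solution is isolated.

Consider a one-parameter family of solutions with fixed $\tau$, and let a dot denote the derivative in the parameter at fixed $\lambda$. The functions $\dot x$, $\dot y$ are single-valued, vanish at $P_\pm$, and are odd under $\nu$ by \eqref{inv}. The form $\dot x\,dy-\dot y\,dx$ does not change if the derivatives are taken at a fixed value of another local coordinate, so it is holomorphic on $C^\circ$. It is also holomorphic at $P_\pm$. Being $\nu$-invariant, it vanishes. Hence the image of $(X,Y)$ does not move. As $Y$ has only one simple pole over $X=1$, the curve $C$ is birational to its image, and the family is constant.
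\end{proof}

\subsection{The Volterra locus}

The operators \eqref{three} with $v=0$ correspond to the locus considered in \cite{Z}.

\begin{corollary}
For $h$ and $\tau$ as in Theorem~\ref{main}, a finite-gap operator $T+w(z)T^{-1}$ has even genus and even degree. Those of genus $2g$ and degree $2N$ form $M_1(g,N)$ disjoint families, each parametrized by a Jacobian of dimension $g$.
\end{corollary}

\begin{proof}
The change $v\mapsto-v$ replaces $(\lambda,Y)$ by $(-\lambda,-Y)$ and preserves $\G_0$. Over $K$ it acts by $u\mapsto-u$, exchanging the two resonances of each order $n$. A datum is fixed exactly when these two resonances carry the same $m_j$ and the same $\varepsilon_j$. By \eqref{lead}, the fixed data are counted by $M_1(g,N)$.

A fixed datum has an involution $\varkappa$ of $C$ which acts by $(X,Y)\mapsto(X,-Y)$. Its only fixed points are $P_\pm$, so $C/\varkappa$ has genus $g$. The operators with $v=0$ correspond to the $\varkappa$-invariant bundles of degree $2g$. Since the degree is even, each of them is the pullback of a unique bundle on $C/\varkappa$.
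\end{proof}

\subsection{Operators of type $BC_1$}

We call \eqref{three} \emph{symmetric} if $v(-z)=v(z)$ and $w(h-z)=w(z)$. This is the gauge invariant form of the symmetry $z\mapsto-z$. Indeed, the automorphism of $\D$ given by $z\mapsto-z$, $T\mapsto w(h-z)T^{-1}$ takes $L$ to $T+v(-z)+w(h-z)T^{-1}$. It exchanges $\deg_+$ and $\deg_-$, so the new operator has the same spectral datum and the bundle $\nu^*\G_0$. Hence $L$ is symmetric if and only if $\nu^*\G_0\cong\G_0$.

Let $\omega_0=0,\omega_1,\omega_2,\omega_3$ be the half-periods. For a symmetric operator with smooth $C$ we have $\nu^*\G_z\cong\G_{-z}$. So the eight bundles $\G_{\omega_\alpha}$ and $\G_{\omega_\alpha-h/2}(-P_-)$ are $\nu$-invariant. We define the \emph{couplings} $m_\alpha,m'_\alpha\ge0$ of $L$ by
\begin{equation}\label{type}
\lambda_*\G_{\omega_\alpha}=\O(m_\alpha)\oplus\O(-m_\alpha-1),\qquad
\lambda_*\G_{\omega_\alpha-h/2}(-P_-)=\O(m'_\alpha-1)\oplus\O(-m'_\alpha-1).
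\end{equation}
These bundles have $m_\alpha+1$ and $m'_\alpha$ independent sections. By \eqref{flow} and Riemann's singularity theorem, the divisor of $\Delta$ is at least
\begin{equation}\label{div}
\sum_{\alpha=0}^3\Big(\sum_{j=1}^{m_\alpha}(m_\alpha+1-j)\big([\omega_\alpha+jh]+[\omega_\alpha+h-jh]\big)
+\sum_{|j|<m'_\alpha}(m'_\alpha-|j|)\big[\omega_\alpha+\tfrac h2+jh\big]\Big).
\end{equation}
The degree of \eqref{div} is $N_0=\sum_\alpha\big(m_\alpha(m_\alpha+1)+m_\alpha'^{\,2}\big)$. Define $p_{12}(d)$ by
\[
\sum_{d\ge0}p_{12}(d)x^d=\prod_{n\ge1}(1-x^n)^{-12}=1+12x+90x^2+\cdots .
\]

\begin{theorem}\label{bc}
Let $h$ and $\tau$ be as in Theorem~\ref{main}, and take any eight integers $m_\alpha,m'_\alpha\ge0$. A symmetric finite-gap operator \eqref{three} with these couplings has degree $N_0+2d$ for an integer $d\ge0$. For each $d\ge0$ there are exactly $2^kp_{12}(d)$ such operators, where $k$ is the number of nonzero $m'_\alpha$.
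\end{theorem}

\begin{proof}
The statement is algebraic and does not depend on the labelling of the half-periods, so by Section~\ref{tate} we may work over $K$. Fix $p^{1/2}$ and $q^{1/2}$.

\emph{Signs.} The involution $\nu$ lifts to any invariant line bundle, uniquely up to sign. It acts on the fibres at its $2g+2$ fixed points $b$ by signs $s_b=\pm1$. If the direct image of the bundle is $\O(i)\oplus\O(j)$, the Lefschetz formula gives $|i-j|=\frac12|\sum s_b|$. Invariant bundles of degree $g$ correspond bijectively to the vectors $(s_b)$ for which $\frac12\sum s_b$ is odd, taken up to an overall sign.

By \eqref{inv}, at a lift of a fixed point we have
\[
X=e\,q^{N/2}p^{n/2},\qquad Y=\eta\,q^{n/2},\qquad e,\eta=\pm1,\quad n\in\Z .
\]
This sorts the fixed points into eight classes $(i,e,\eta)$, where $i=n\bmod2$. The bundles in \eqref{type} are obtained from $\G_0$ by tensoring with the bundles of functions with multipliers $\pm p^{a/2}q^{a'/2}$, where $a,a'\in\{0,1\}$ and the sections vanish at $P_-$ if $a'=1$. On such functions $\nu$ lifts as
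\[
f\mapsto(q^{-N/2}X)^a\,Y^{a'}\,f\circ\nu .
\]
At a fixed point this is multiplication by $(\pm1)^ie^a\eta^{a'}$.

For each $\eta$, let $\kappa^\eta=(\kappa_{0+},\kappa_{0-},\kappa_{1+},\kappa_{1-})$ be the sums of the signs $s_b$ of $\G_0$ over the four classes $(i,e,\eta)$. Let $\rho^\eta$ be the vector with the four components $\frac12\sum_{i,e}(\pm1)^ie^a\kappa_{ie}$. We have shown that
\begin{equation}\label{four}
2m_\alpha+1=|\rho^+_\alpha+\rho^-_\alpha|,\qquad 2m'_\alpha=|\rho^+_\alpha-\rho^-_\alpha| .
\end{equation}

\emph{The fixed points.} Consider the datum with resonances $(n_j,\eta_jq^{-n_j/2})$ and multiplicities $m_j$. In the Schottky coordinate, $\nu$ is $u\mapsto c/u$ with $c=a_jb_j=1+o(1)$. Two of its fixed points are $u=\eta+o(1)$, $\eta=\pm1$. There $W_j=-\eta\eta_jq^{n_j/2}+o(1)$, so their classes are $(0,e,\eta)$ with
\begin{equation}\label{outer}
e=\prod_{j:\,\eta_j=\eta}(-1)^{m_j}.
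\end{equation}
The other fixed points solve $\gamma_j(c/u)=u$, that is,
\[
\frac{u-a_j}{u-b_j}=\pm(\varepsilon_ja_j/b_j)^{1/2}.
\]
At these two points $n=n_j$ and $\eta=\eta_j$. Also $X=c_j\big(\pm\varepsilon_j^{1/2}\big)^{m_j}(1+o(1))$, where $c_j\in\C^*$ depends only on the resonances and the multiplicities. So for odd $m_j$ the two points have opposite signs $e$. For even $m_j$ they have the same sign, and each of its values occurs for half of the roots $\zeta_j$ in \eqref{lead}.

\emph{The generating function.} We count pairs consisting of a datum and an arbitrary vector $(s_b)$. The generating function is a product of two copies of the same series, one for each $\eta$. Give a point of class $(i,e,\eta)$ the weight $A_{ie}=t_{ie}+t_{ie}^{-1}$. The resonance of order $n\equiv i\pmod 2$ contributes
\[
1+A_{i+}A_{i-}\sum_{m\ \rm odd}mx^{mn}+(A_{i+}^2+A_{i-}^2)\sum_{m\ \rm even}\frac m2x^{mn}
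=\frac{\prod_{\pm,\pm}\big(1+x^nt_{i+}^{\pm1}t_{i-}^{\pm1}\big)}{(1-x^{2n})^2}.
\]
Multiply these factors over $n\ge1$, and multiply the result by $A_{0+}+A_{0-}$. Four applications of Jacobi's triple product identity give
\[
\prod_{n\ge1}(1-x^{2n})^{-6}\sum_\kappa x^{(|\kappa|^2-1)/2}\,t^\kappa,
\]
where $\kappa\in\Z^4$, $\kappa_{0+}+\kappa_{0-}$ is odd and $\kappa_{1+}+\kappa_{1-}$ is even. The rule \eqref{outer} says that for each $\eta$ the total number of points with $e=-1$ is even. So we must keep only the terms with even $\kappa_{0-}+\kappa_{1-}$. These are the terms with $\kappa\in(1,0,0,0)+\Lambda$, where $\Lambda\subset\Z^4$ consists of the vectors whose coordinates have equal parity. Thus for any $\kappa^+,\kappa^-$ in this coset there are $p_{12}(d)$ pairs of degree
\begin{equation}\label{deg}
N=\tfrac12\big(|\kappa^+|^2+|\kappa^-|^2\big)-1+2d,\qquad d\ge0,
\end{equation}
and none of other degrees.

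The map $\kappa\mapsto\rho$ is orthogonal and preserves $\Lambda$. It takes our coset onto the union of $(\frac12+2\Z)^4$ and its negative. Requiring $\frac12\sum s_b$ to be odd and fixing the overall sign amounts to taking both $\rho^+$ and $\rho^-$ in $(\frac12+2\Z)^4$. Then $(\rho^+_\alpha+\rho^-_\alpha,\rho^+_\alpha-\rho^-_\alpha)=(2j+1,2j')$, where $j$ and $j'$ are arbitrary integers of the same parity. By \eqref{four}, $j'=\pm m'_\alpha$, and $j$ is whichever of $m_\alpha$ and $-m_\alpha-1$ has the parity of $j'$. This gives $2^k$ choices of $(\kappa^+,\kappa^-)$, and for each of them \eqref{deg} reads $N=N_0+2d$.
\end{proof}

\begin{example}
The Ruijsenaars operator of type $BC_1$ with integer couplings is $a(z)T+c(z)+a(-z)T^{-1}$, where $c(z)$ is the even elliptic function given in \cite{C} and
\[
a(z)=\frac{\delta(z)}{\delta(z+h)},\qquad
\delta(z)=\prod_{\alpha=0}^3\prod_{j=1}^{m_\alpha}\sigma_\alpha(z-jh)\prod_{j=1}^{m'_\alpha}\sigma_\alpha\big(z-jh+\tfrac h2\big).
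\]
Here $\sigma_\alpha$ is the sigma-function vanishing at $\omega_\alpha$. Conjugation by $\delta$ brings it to the symmetric form \eqref{three} with $w(z)=a(-z)a(z-h)$. By \cite{C} it has a one-parameter family of Bloch eigenfunctions $\psi$ with entire $\delta\psi$, so it is finite-gap by Proposition~\ref{bethe}. For $\tau$ as in Theorem~\ref{main} its spectral curve is therefore smooth. By \eqref{last} the divisor of $\Delta$ is exactly \eqref{div}, so the couplings defined by \eqref{type} are at most $m_\alpha$, $m'_\alpha$.

In fact they are equal. One of the Bethe equations in \cite{C} says that the values of $\delta\psi$ at $\omega_\alpha\pm m_\alpha h$ are proportional, with a factor independent of the point of $C$. These values are nonzero sections of $\G_{\omega_\alpha}(\pm m_\alpha(P_+-P_-))$. So they give a section of $\G_{\omega_\alpha}(-m_\alpha P_+-m_\alpha P_-)$, which is the opposite inequality for $m_\alpha$. The equation at $\omega_\alpha\pm(m'_\alpha-\frac12)h$ does the same for $m'_\alpha$.

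Thus the operators of \cite{C} belong to the case $d=0$ of Theorem~\ref{bc}. In all cases with $d>0$ the function $\Delta$ has $2d$ further zeros. We note that $p_{12}(d)$ is also the count of rational curves on a rational elliptic surface found by Bryan and Leung \cite{BL}.
\end{example}

\end{document}
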